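\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}

\title{Nearly sharp bounds for $s$-distance sets in the Euclidean space of dimension $d$ when $s$ grows with $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We show that the largest $s$-distance set in $\R^d$ has $\binom ds$ points up to
a factor $O(1+s/\sqrt d)$ for $s\leq0.7\sqrt{d\log d}$, a range in which the
Bannai--Bannai--Stanton bound allows a factor $e^{s^2/d}$. For sets with squared
distances in $\{1,\dots,s\}$, we show that the largest size is
$(1+o(1))\binom ds e^{s^3/d^2}$ whenever $s=o(d^{3/4})$.

\section{Introduction}

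A subset of $\R^d$ is called an $s$-distance set if at most $s$ numbers occur as
distances between its distinct points. Let $g_s(d)$ be the largest size of such
a set. The $0/1$ vectors of weight $s$ in $\R^{d+1}$, which lie in a hyperplane,
and the theorem of Bannai, Bannai and Stanton \cite{BBS} and Blokhuis \cite{Blo}
give
\begin{equation}\label{classical}
\binom{d+1}{s}\leq g_s(d)\leq\binom{d+s}{s}.
\end{equation}
The basic question is how far the construction on the left can be beaten. For
$s=2$, Lison\v{e}k \cite{Lis} found $29$ points in $\R^7$ and $45$ points in
$\R^8$, and Ge, Koolen and Munemasa \cite{GKM} found $277$ points in $\R^{23}$.
Their set was shown to be optimal by Lee and Yu \cite{LY}, and the dimensions
$9\leq d\leq22$ were settled in \cite{Bu}. For general $s$, Bannai, Sato and
Shigezumi \cite{BSS} studied when further points can be added to the $0/1$
vectors.

Put $\lambda=s^2/d$. For $s=o(d^{3/4})$, the quotient of the two sides of
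\eqref{classical} is $(1+o(1))e^\lambda$. Thus \eqref{classical} determines the
order of magnitude of $g_s(d)$ only as long as $s=O(\sqrt d)$. To our knowledge,
it has not been known which side is closer to the truth beyond this point.

In this paper, we show that it is the lower bound. If $s\leq c\sqrt{d\log d}$
with a constant $c<1/\sqrt2$, then
\[
g_s(d)\leq(1+o(1))\,\frac{e^\lambda\,k!}{\lambda^k}\binom ds,
\qquad k=\lfloor\lambda\rfloor,
\]
with no assumption on the distances (Theorem~\ref{thm:main}). So the factor
$e^\lambda$ can be replaced by one that is asymptotic to $\sqrt{2\pi\lambda}$.
If the squared distances lie in an arithmetic progression with $s$ terms, as
they always do for $s=2$, we can treat all $s\leq d/3$. The largest size is then
\[
\binom ds\exp\Bigl(\frac{s^3}{d^2}+O\Bigl(\frac{s^4}{d^3}+\log^2d\Bigr)\Bigr),
\]
and for the progression $1,\dots,s$ we obtain an asymptotic formula
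(Theorem~\ref{thm:ap}). In particular, for this progression the $0/1$ vectors are
asymptotically optimal when $s=o(d^{2/3})$, and cease to be so when $s$ reaches
the order $d^{2/3}$. We do not determine $g_s(d)$ exactly for any new pair $(s,d)$.

The first result is proved by attaching a tensor of order $k$ to each point and
testing against derivatives of polynomials of degree up to $s+2k$. This is in
the spirit of the method of multiplicities \cite{DKSS} and of the matrix-valued
kernels of Bachoc and Vallentin \cite{BV}. The choice of the degree was
suggested by recent work of OpenAI on asymptotic bounds for spherical codes, from
which no result is used. The second result is $2$-adic. It extends the binary
rank argument of Lee and Yu \cite{LY} for $s=2$, and it follows Akhiiarov,
Koshelev, Kupavskii and Raigorodskii \cite{AKKR} in carrying out the polynomial
method over formal power series.

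\section{The Construction}

For $x\in\R^d$, put $Q(x)=\frac12\|x\|^2$. For a finite set $X\subset\R^d$, let
\[D(X)=\{Q(x-y)\mid x,y\in X,\;x\neq y\}.\]
We write $[z^t]f$ for the coefficient of $z^t$ in a power series $f$. Logarithms
are natural unless a base is shown, and the constants implied by $O$ are
absolute.

Let $w(a)=2a^2-a$. At $a=0,1,-1,2,-2,\dots$ it takes the triangular values
$0,1,3,6,10,\dots$, which also govern Naslund's bounds for chromatic numbers
\cite{Nas}. Define
\[Y=\Bigl\{x\in\Z^d\Bigm|\sum_{i=1}^d w(x_i)=s\Bigr\}.\]

\begin{thm}\label{thm:lower}
The set $Y$ satisfies $D(Y)\subseteq\{1,\dots,s\}$. If $1\leq s\leq d/3$, then
\[|Y|\geq\binom ds\exp\Bigl(\frac{s^3}{d^2}-O\Bigl(\frac{s^4}{d^3}+\frac sd\Bigr)\Bigr).\]
\end{thm}
\begin{proof}
For $a,b\in\Z$, the number $w(a)+w(b)-(a-b)^2=(a+b)(a+b-1)$ is even and
nonnegative. Summing over the coordinates gives the first statement.

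Put $\alpha=s^3/d^2$. Counting the vectors with $j$ entries $-1$, with $s-3j$
entries $1$, and with zeros elsewhere, we obtain
\[
|Y|\geq\sum_{3j\leq s}\frac{d!}{j!\,(s-3j)!\,(d-s+2j)!}
\geq\binom ds\sum_{6j\leq s}\frac{\alpha^j}{j!}\Bigl(1-\frac{3j}s\Bigr)^{3j}.
\]
For $6j\leq s$, the last factor is at least $e^{-18j^2/s}$. A Poisson variable
with mean $\alpha$ has second moment $\alpha^2+\alpha$, and by Markov's
inequality it is at most $s/6$ with probability at least $1-6s^2/d^2\geq1/3$.
By Jensen's inequality, conditioned on this event, the last sum is at least
\[e^\alpha\,(1-6s^2/d^2)\exp\bigl(-54(\alpha^2+\alpha)/s\bigr).\]
Since $\alpha^2/s\leq s^4/d^3$ and $\alpha/s=s^2/d^2$, the result follows.
\end{proof}

\section{The Upper Bound}

In this section, we bound the size of an arbitrary $s$-distance set. Let $\cP_a$
be the space of functions on $\R^d$ given by polynomials of degree at most $a$ in
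$x_1,\dots,x_d$ and $\|x\|^2$. Put
\[M_a=\binom{d+a+1}{a},\qquad h_a=\binom{d+a-1}{a},\]
with $h_a=0$ for $a<0$. Then $\dim\cP_a\leq M_a$, and $h_a$ is the dimension of
the space of symmetric tensors of order $a$. If $P$ is a polynomial of degree at
most $a$, then $P(Q(x-y))$ and all of its derivatives with respect to $y$ belong
to $\cP_a$ as functions of $x$.

We first show that the distances of a large set are not dominated by a few of
them. The integrality argument in the proof is that of Larman, Rogers and Seidel
\cite{LRS} and Nozaki \cite{Noz}.

\begin{lem}\label{lem:sum}
There is an absolute constant $s_0$ with the following property. If $s\geq s_0$,
$|X|>2M_{s-1}$ and $D(X)\subseteq\{D_1,\dots,D_s\}$, where $0<D_1<\dots<D_s$,
then $D_1+\dots+D_s>\sqrt s\,D_s$.
\end{lem}
\begin{proof}
We may assume $D_s=1$. Suppose that $\sum D_j\leq m$, where $m=\sqrt s$. At most
$2m$ of the $D_j$ lie in $[\frac12,1]$, so there is $\rho\in(\frac12,1)$ at
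distance at least $1/(8m)$ from every $D_j$. Let $L$ be the polynomial of degree
at most $s-1$ with $L(D_j)=1$ for $D_j>\rho$ and $L(D_j)=0$ for $D_j<\rho$.

The matrix $(L(Q(x-y)))_{x,y\in X}$ equals $A+L(0)I$ for a symmetric $0/1$ matrix
$A$, and its rank is at most $M_{s-1}<|X|/2$. So $-L(0)$ is an eigenvalue of $A$
of multiplicity greater than $|X|/2$. It has no other algebraic conjugate, and
hence $L(0)\in\Z$. Also $L(0)\neq0$. Otherwise Rolle's theorem would give $s-1$
zeros of $L'$, and $L$ would be constant, contrary to $L(1)=1$.

On the other hand, with $F(z)=\prod_j(z-D_j)$, Lagrange's formula gives
\[L(0)=-\frac1{2\pi i}\oint_{|z-1|=1-\rho}\frac{F(0)}{zF(z)}\,dz.\]
On this circle, $D_j/|z-D_j|$ is at most $1/3$ if $D_j\leq1/8$, and at most $8m$
for each of the remaining $D_j$, of which there are at most $8m$. Thus
$|L(0)|\leq(24m)^{8m}3^{-s}$. This is less than $1$ for large $s$, a
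contradiction.
\end{proof}

Let $\eta$ be an indeterminate, and define
\[
B_m(t)=\sum_{n\geq0}\frac{\eta^n\,t^{m+n}}{n!\,(m+n)!},\qquad
\Delta(t_1,\dots,t_q)=\det\bigl(B_{m-1}(t_j)\bigr)_{1\leq j,m\leq q}.
\]
If the $t_j$ are distinct, then $\Delta$ is a power series in $\eta$ with nonzero
constant term. Up to a constant, it is the Br\'ezin--Gross--Witten series. We
will use its known expansion in monotone sequences of transpositions (compare
\cite{GGN}), whose derivation we include.

\begin{lem}\label{lem:series}
Let $0<D_1<\dots<D_s$ satisfy $\sum D_j\geq\sqrt s\,D_s$, and let $k\geq1$
satisfy $24k^4\leq\sqrt s$. Then
\[[\eta^k]\,\frac{\Delta(0,D_1,\dots,D_s)}{\Delta(D_1,\dots,D_s)}\neq0.\]
\end{lem}
\begin{proof}
For a partition $\mu$, let $S_\mu$ be the Schur polynomial, let $f^\mu$ be the
number of standard tableaux, and let $(q)_\mu=\prod_{(i,j)\in\mu}(q+j-i)$. We
have $\det(1/(\mu_i-i+j)!)=f^\mu/|\mu|!$ and
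$\prod_i(\mu_i+q-i)!=(q)_\mu\prod_i(q-i)!$ (see \cite[Chapter~I]{Mac}). So the
Cauchy--Binet formula shows that, for distinct $t_j$, the series
$\Delta(t_1,\dots,t_q)$ is a nonzero constant multiple of
\[Z_q=\sum_\mu\frac{\eta^{|\mu|}}{|\mu|!}\,\frac{f^\mu S_\mu(t_1,\dots,t_q)}{(q)_\mu},\]
the sum being over partitions with at most $q$ parts.

Let $1\leq n\leq k$ and $q\in\{s,s+1\}$. For a permutation $\pi$ of
$\{1,\dots,n\}$, let $p_\pi$ be the product of the power sums $\sum_jt_j^l$ over
the cycle lengths $l$ of $\pi$. By the Frobenius formula, the linear map
$\pi\mapsto p_\pi$ sends the central idempotent of $\mu$ in the group algebra to
$f^\mu S_\mu$. Put $\xi_b=\sum_{a<b}(a\,b)$. By a theorem of Jucys \cite{Juc},
the element $\prod_{b=1}^n(q+\xi_b)$ is central and acts on the irreducible
representation $\mu$ as the scalar $(q)_\mu$. The eigenvalues of $\xi_b$ are less
than $n$ in absolute value, so we may expand its inverse in powers of $1/q$.
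This gives
\[
\sum_{|\mu|=n}\frac{f^\mu S_\mu}{(q)_\mu}
=\sum_{r\geq0}(-1)^rq^{-n-r}\sum p_\pi,
\]
where the inner sum is over all sequences $(a_1\,b_1),\dots,(a_r\,b_r)$ of
transpositions with $a_i<b_i$ and $b_1\leq\dots\leq b_r$, and $\pi$ is their
product. Such a sequence is determined by its subsequences on the orbits of the
group it generates, and its weight is multiplicative over the orbits. By the
exponential formula, $n!\,[\eta^n]\log Z_q$ is therefore the same sum restricted
to the sequences that generate a transitive group.

The points $(0,D_1,\dots,D_s)$ and $(D_1,\dots,D_s)$ have the same power sums.
Evaluating $Z_{s+1}$ at the first and $Z_s$ at the second, we obtain
\[
c_n:=[\eta^n]\log\frac{Z_{s+1}}{Z_s}
=\frac1{n!}\sum_{r\geq0}(-1)^r\bigl((s+1)^{-n-r}-s^{-n-r}\bigr)
\sum_{\text{transitive}}p_\pi .
\]
Rescaling the $D_j$ only rescales $\eta$ here, so we may assume $\sum D_j=s^2$.
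Then $c_1=-s/(s+1)$.

Let $n\geq2$, and consider a transitive sequence of length $r$ whose product
$\pi$ has $\ell$ cycles. Each transposition merges two cycles of the partial
product or splits one, and at least $n-1$ of them merge. Hence $r\geq n-1$ and
$\ell\leq r-n+2$. Since $D_s\leq s^{3/2}$, we have
$p_\pi\leq s^{2n-(n-\ell)/2}$, and so
\[
\bigl|(s+1)^{-n-r}-s^{-n-r}\bigr|\,p_\pi
\leq(n+r)\,s^{n-1-r-(n-\ell)/2}\leq(n+r)\,s^{-r/2}.
\]
There are at most $(k^2/2)^r$ sequences of length $r$, and $(n+r)/n!\leq2^r$.
It follows that $|c_n|\leq2(k^2/\sqrt s)^{n-1}$, and therefore
\[\sum_{n=2}^k|c_n|(2k)^n\leq\frac{16k^4}{\sqrt s}\leq\frac23.\]
Write $\exp(\sum_{n=2}^kc_n\eta^n)=\sum_jE_j\eta^j$. As $|c_1|\geq1/2$, we have
\[
\Bigl|\frac{k!}{c_1^k}\,[\eta^k]\frac{Z_{s+1}}{Z_s}-1\Bigr|
=\Bigl|\sum_{j=1}^k\frac{k!\,E_j}{(k-j)!\,c_1^j}\Bigr|
\leq\sum_{j\geq1}|E_j|(2k)^j\leq e^{2/3}-1<1.\qedhere
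\]
\end{proof}

We now come to the main inequality.

\begin{prop}\label{prop:jets}
Let $s\geq s_0$ and $k\geq1$ satisfy $24k^4\leq\sqrt s$. If $X$ is an
$s$-distance set in $\R^d$ with $|X|>2M_{s-1}$, then
\begin{equation}\label{jets}
(h_k-h_{k-2})\,|X|\leq M_{s+2k}+\sum_{i=0}^{k-1}M_{s+2i-1}\,h_{k-i}.
\end{equation}
\end{prop}
\begin{proof}
Let $D(X)\subseteq\{D_1,\dots,D_s\}$, where $0<D_1<\dots<D_s$. Put $a_i=s+2i-1$
for $0\leq i<k$, and $a_k=s+2k$. For symmetric tensors $\varphi$ and $T$ of
orders $k$ and $i\leq k$, let $\varphi[T]$ be their contraction, a symmetric
tensor of order $k-i$. The traceless symmetric tensors of order $k$ form a space
of dimension $h_k-h_{k-2}$.

Suppose that \eqref{jets} fails. Counting equations, we find traceless symmetric
tensors $\varphi_x$ $(x\in X)$ of order $k$ such that
$\sum_x\|\varphi_x\|^2=1$ and
\begin{equation}\label{orth}
\sum_{x\in X}\varphi_x[\nabla^ig(x)]=0\qquad(g\in\cP_{a_i},\;0\leq i\leq k).
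\end{equation}
For $0\leq r\leq k$ and a polynomial $R$ in one variable, define
\[
\gamma_r(R)=\frac1{r!}\sum_{x,y\in X}R(Q(x-y))\,
\bigl\langle\varphi_x[(x-y)^{\otimes r}],\varphi_y[(x-y)^{\otimes r}]\bigr\rangle .
\]
The terms with $x=y$ contribute $R(0)$ if $r=0$, and nothing if $r\geq1$. The
other terms give a linear combination of $R(D_1),\dots,R(D_s)$.

Let $P$ be a polynomial of degree at most $a_i$. We contract the tensor
$\nabla_x^i\nabla_y^iP(Q(x-y))$ with $i$ indices of $\varphi_x$ and $i$ indices
of $\varphi_y$, contract the remaining indices of $\varphi_x$ with those of
$\varphi_y$, and sum over $x,y\in X$. By \eqref{orth}, the result is zero. To
compute it in another way, put $\delta=x-y$. The tensor in question is $(i!)^2$
times the part of bidegree $(i,i)$ in $(v,v')$ of
\[
P\bigl(Q(\delta)+\langle\delta,v\rangle-\langle\delta,v'\rangle
-\langle v,v'\rangle+Q(v)+Q(v')\bigr).
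\]
The terms containing $Q(v)$ or $Q(v')$ do not contribute, because $\varphi_x$ and
$\varphi_y$ are traceless. The others add up to
\[
(-1)^i\sum_{r=0}^i\frac{P^{(i+r)}(Q(\delta))}{r!\,r!\,(i-r)!}\,
\langle\delta,v\rangle^r\langle\delta,v'\rangle^r\langle v,v'\rangle^{i-r}.
\]
Setting $R=P^{(i)}$, we conclude that
\begin{equation}\label{moments}
\sum_{r=0}^i\binom ir\gamma_r(R^{(r)})=0\qquad(\deg R\leq a_i-i).
\end{equation}

Now let $\nu=\sum_{r=0}^k\eta^r\gamma_r/r!$, extended linearly to power series
in $\eta$. Then
\[\nu(R)=R(0)+\sum_{j=1}^sb_jR(D_j)\]
for some $b_j\in\R[\eta]$. For $0\leq i\leq k$, the number
$i!\,[\eta^i]\,\nu(B_m)$ is the left-hand side of \eqref{moments} for
$R=t^{m+i}/(m+i)!$. It follows that
\[
\nu(B_m)\equiv0\pmod{\eta^{k+1}}\quad(0\leq m<s),
\qquad[\eta^k]\,\nu(B_s)=0.
\]
Put $D_0=0$. The row vector $(1,b_1,\dots,b_s)$ times the matrix
$(B_m(D_j))_{0\leq j,m\leq s}$ is thus congruent to $(0,\dots,0,\nu(B_s))$.
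Multiplying by the adjugate matrix and taking the first entry, we obtain
\[
\Delta(0,D_1,\dots,D_s)\equiv(-1)^s\,\nu(B_s)\,\Delta(D_1,\dots,D_s)
\pmod{\eta^{k+1}}.
\]
By Lemmas~\ref{lem:sum} and~\ref{lem:series}, this implies
$[\eta^k]\,\nu(B_s)\neq0$, a contradiction.
\end{proof}

We remark that, for $k=1$, the coefficient in Lemma~\ref{lem:series} is a nonzero
multiple of $\sum D_j$. So neither lemma is needed in this case, and
$g_s(d)\leq M_{s-1}+M_{s+2}/d$ for all $s$ and $d$.

\begin{thm}\label{thm:main}
Fix a positive constant $c<1/\sqrt2$. Let $1\leq s\leq c\sqrt{d\log d}$, and put
$\lambda=s^2/d$ and $k=\lfloor\lambda\rfloor$. Then, as $d\to\infty$ and
uniformly in $s$,
\[
\binom ds\leq g_s(d)\leq(1+o(1))\,\frac{e^\lambda\,k!}{\lambda^k}\binom ds .
\]
The factor $e^\lambda k!/\lambda^k$ is less than $5\max\{1,\sqrt\lambda\}$, and
it is asymptotic to $\sqrt{2\pi\lambda}$ as $\lambda\to\infty$.
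\end{thm}
\begin{proof}
The lower bound is contained in \eqref{classical}. In the given range,
\[
M_s=\binom ds\prod_{i=1}^s\frac{d+1+i}{d+1-i}=(1+o(1))\,e^\lambda\binom ds .
\]
So the case $k=0$ also follows from \eqref{classical}.

Let $k\geq1$. Then $s\geq\sqrt d$ and $k\leq\log d$, so
Proposition~\ref{prop:jets} applies for large $d$. Uniformly for
$-1\leq j\leq2k$ and $0\leq i\leq k$, we have
\[
M_{s+j}\sim M_s\,(d/s)^j,\qquad h_i\sim d^i/i!,\qquad h_k-h_{k-2}\sim d^k/k!.
\]
Consequently
\[
\frac{M_{s+2k}}{h_k-h_{k-2}}\sim M_s\,\frac{k!}{\lambda^k},\qquad
\frac{M_{s+2i-1}h_{k-i}}{h_k-h_{k-2}}\sim M_s\,\frac sd\,
\frac{k!}{(k-i)!\,\lambda^i}\leq M_s\,\frac sd\quad(i<k).
\]
Since $ke^\lambda s/d\leq d^{c^2-1/2}(\log d)^{3/2}\to0$, the sum of the terms
with $i<k$ is $o(\binom ds)$, and so is $2M_{s-1}$. As
$e^\lambda k!/\lambda^k\geq1$, the upper bound follows.

Finally, for $k\geq1$ we have
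$1\leq e^{\lambda-k}(k/\lambda)^k\leq e^{1/(2k)}$. The last statement follows
from this, the inequality $k!\leq e\sqrt k\,(k/e)^k$, and Stirling's formula.
\end{proof}

\section{Equally Spaced Squared Distances}

In this section, we show that the set $Y$ of Theorem~\ref{thm:lower} is close to
optimal among all sets whose squared distances lie in an arithmetic progression
with $s$ terms. Put
\[U(d,t)=[z^t]\,\frac{(1+z)^d}{(1-z^3)^d(1-z)^2}.\]

\begin{prop}\label{prop:adic}
Let $m$ be a positive integer, and let $2^\epsilon$ be the largest power of $2$
dividing $\binom{m+s-1}{s}$. If $X\subset\R^d$ satisfies
$D(X)\subseteq\{m,m+1,\dots,m+s-1\}$, then $|X|\leq U(d,s+\epsilon)$.
\end{prop}
\begin{proof}
We may assume $0\in X$. Then $\langle x,y\rangle=Q(x)+Q(y)-Q(x-y)\in\Z$ for
$x,y\in X$, so $X$ spans an even lattice of rank at most $d$. Choose a basis of
this lattice. The coordinates of $x$, and the inner products of $-y$ with the
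basis vectors, give an expression
\[Q(x-y)-m=p(x)+p'(y)+\sum_{i=1}^da_i(x)\,b_i(y)\qquad(x,y\in X)\]
with integer-valued functions $p,p',a_i,b_i$; here we add zero terms if the rank
is less than $d$. Adding large even constants to $a_i$ and $b_i$ only changes $p$
and $p'$, so we may assume $a_i,b_i\geq0$.

Put $u=1+z$, a unit of $\Z[[z]]$. For integers $a,b\geq0$, we have
\[
u^{ab}=\sum_{j\geq0}u^{\binom j2}\begin{bmatrix}a\\j\end{bmatrix}_u
\begin{bmatrix}b\\j\end{bmatrix}_uC_j,\qquad C_j=\prod_{l=1}^j(u^l-1),
\]
where the brackets are Gaussian binomial coefficients. Indeed, when $u$ is a
prime power, this counts the $a\times b$ matrices over the field of order $u$
according to their rank. Let $\fm$ be the ideal $(2,z)$ of $\Z[[z]]$. Then
$u^l-1\in\fm$ for all $l$, and $u^{2l}-1=(u^l-1)(u^l+1)\in\fm^2$. Hence
$C_j\in\fm^{\lfloor3j/2\rfloor}$. Multiplying over the coordinates, we obtain a
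finite sum
\begin{equation}\label{expansion}
u^{Q(x-y)-m}=\sum_{\alpha\in\Z_{\geq0}^d}C_\alpha\,G_\alpha(x)\,H_\alpha(y),
\end{equation}
where $G_\alpha(x),H_\alpha(y)\in\Z[[z]]$, $C_\alpha\in\fm^{\omega(\alpha)}$ and
$\omega(\alpha)=\sum_i\lfloor3\alpha_i/2\rfloor$.

We compare the coefficients of $z^s$ in \eqref{expansion}, regarded as matrices
indexed by $X$. On the left we get the matrix with entries
$\binom{Q(x-y)-m}{s}$, which is $(-1)^s\binom{m+s-1}{s}I$. On the right, the
coefficient of $z^i$ in $C_\alpha$ is divisible by $2^{\epsilon+1}$ when
$i<\omega(\alpha)-\epsilon$. We delete all these terms. What remains of
$C_\alpha$ is divisible by $z^{\max\{0,\,\omega(\alpha)-\epsilon\}}$, so it
contributes a matrix of rank at most $\max\{0,s+\epsilon+1-\omega(\alpha)\}$.
The sum of these matrices is an integer matrix congruent to $2^\epsilon I$ modulo
$2^{\epsilon+1}$, and hence it is nonsingular. Therefore
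\[|X|\leq\sum_\alpha\max\{0,s+\epsilon+1-\omega(\alpha)\}.\]
Since $\sum_jz^{\lfloor3j/2\rfloor}=(1+z)/(1-z^3)$, the right-hand side is
$U(d,s+\epsilon)$.
\end{proof}

\begin{thm}\label{thm:ap}
Let $1\leq s\leq d/3$.
\begin{enumerate}
\item[\upshape(i)] The largest size of a set in $\R^d$ with squared distances in
$\{1,\dots,s\}$ is
\[\binom ds\exp\Bigl(\frac{s^3}{d^2}+O\Bigl(\frac{s^4}{d^3}+\frac sd\Bigr)\Bigr).\]
In particular, it is $(1+o(1))\binom dse^{s^3/d^2}$ if $s=o(d^{3/4})$.
\item[\upshape(ii)] The largest size of a set in $\R^d$ whose squared distances
lie in some real arithmetic progression with $s$ terms is
\[\binom ds\exp\Bigl(\frac{s^3}{d^2}+O\Bigl(\frac{s^4}{d^3}+\log^2d\Bigr)\Bigr).\]
\end{enumerate}
\end{thm}
\begin{proof}
Both lower bounds follow from Theorem~\ref{thm:lower} after scaling. For
$1\leq t\leq2d/5$, put $r=t/(d-t+1)\leq2/3$. Then
$\binom d{t-j}\leq r^j\binom dt$, so
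\begin{equation}\label{U}
U(d,t)\leq\binom dt(1-r^3)^{-d}(1-r)^{-2}
=\binom dt\exp\Bigl(\frac{t^3}{d^2}+O\Bigl(\frac{t^4}{d^3}+\frac td\Bigr)\Bigr).
\end{equation}
Part (i) follows from Proposition~\ref{prop:adic} with $m=1$ and $\epsilon=0$.

For (ii), we may assume that $d$ is large and $|X|>2d+4$. After scaling,
$D(X)\subseteq\{m,m+1,\dots,m+s-1\}$ for a real number $m>0$. Then
$(Q(x-y)-m)_{x,y\in X}=A-mI$, where $A$ is a symmetric matrix with entries in
$\{0,\dots,s-1\}$. This matrix has rank at most $\dim\cP_1\leq d+2<|X|/2$, so
$m\in\Z$ as in the proof of Lemma~\ref{lem:sum}.

Among any $d+2$ points of $X$ there is a nonzero relation $(v_x)$ with
$\sum v_x=0$ and $\sum v_xx=0$. It satisfies $v^\top(A-mI)v=0$, and hence
$m\leq(s-1)(d+2)$. By Kummer's theorem,
$\epsilon\leq\log_2(m+s-1)=O(\log d)$. Now we apply
Proposition~\ref{prop:adic} and \eqref{U} with $t=s+\epsilon$. Since
$\binom d{s+\epsilon}\leq d^\epsilon\binom ds$ and
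$t^3/d^2=s^3/d^2+O(\log d)$, the result follows.
\end{proof}

We remark that Proposition~\ref{prop:adic} can be sharpened in odd dimensions.
The inner product on an even lattice is alternating modulo $2$, so for odd $d$ we
can choose the basis in such a way that $b_d$ takes only even values. Expanding
$(u^2)^{a_db_d/2}$ in the last coordinate replaces one factor $(1+z)/(1-z^3)$ by
$1/(1-z^2)$. If $\epsilon=0$, this gives
\[|X|\leq[z^s]\,\frac{(1+z)^{d+1}}{(1-z^2)^3(1-z^3)^{d-1}}.\]
For each fixed $s\geq2$, the right-hand side is $\binom{d+1}{s}$ plus a term of
order $d^{s-2}$, so the $0/1$ vectors are optimal up to that order. For $s=2$ it
is $\binom{d+1}2+3$, the bound which Lee and Yu \cite{LY} obtain and then refine
to show that the $277$ points of \cite{GKM} are optimal.

The range in Theorem~\ref{thm:main} is limited only by the terms of size
$M_{s-1}$ in Proposition~\ref{prop:jets}. We do not know whether the factor
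$\sqrt{2\pi\lambda}$ is needed, nor whether Theorem~\ref{thm:ap}(ii) holds for
all $s$-distance sets. The set $Y$ has $[z^s](1+z+z^3+z^6+\cdots)^d$ points, and
it is open whether this is the true exponential rate of $g_s(d)$ when $s$ is
proportional to $d$.

\begin{thebibliography}{99}
\bibitem{AKKR} A. Akhiiarov, M. Koshelev, A. Kupavskii and A. Raigorodskii,
A polynomial method over formal power series, arXiv:2610.39460.
\bibitem{BV} C. Bachoc and F. Vallentin, New upper bounds for kissing numbers
from semidefinite programming, J. Amer. Math. Soc. 21 (2008), 909--924.
\bibitem{BBS} E. Bannai, E. Bannai and D. Stanton, An upper bound for the
cardinality of an $s$-distance subset in real Euclidean space, II,
Combinatorica 3 (1983), 147--152.
\bibitem{BSS} E. Bannai, T. Sato and J. Shigezumi, Maximal $m$-distance sets
containing the representation of the Johnson graph $J(n,m)$,
Discrete Math. 312 (2012), 3283--3292.
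\bibitem{Blo} A. Blokhuis, Few-distance sets, CWI Tract 7, Amsterdam, 1984.
\bibitem{Bu} B. Bu, C.-Y. Lee, Y.-H. Sheng, M.-T. Tsai, H. Yi and W.-H. Yu,
Johnson optimality and uniqueness for distance ratio $1:\sqrt2$,
arXiv:2610.40367.
\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, Extensions to the
method of multiplicities, with applications to Kakeya sets and mergers,
SIAM J. Comput. 42 (2013), 2305--2328.
\bibitem{GKM} H.-J. Ge, J. Koolen and A. Munemasa, A $2$-distance set with $277$
points in the Euclidean space of dimension $23$, Discrete Comput. Geom. 76
(2026), 1679--1686.
\bibitem{GGN} I. P. Goulden, M. Guay-Paquet and J. Novak, Monotone Hurwitz
numbers and the HCIZ integral, Ann. Math. Blaise Pascal 21 (2014), 71--89.
\bibitem{Juc} A.-A. A. Jucys, Symmetric polynomials and the center of the
symmetric group ring, Rep. Math. Phys. 5 (1974), 107--112.
\bibitem{LRS} D. G. Larman, C. A. Rogers and J. J. Seidel, On two-distance sets
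in Euclidean space, Bull. London Math. Soc. 9 (1977), 261--267.
\bibitem{LY} C.-Y. Lee and W.-H. Yu, The maximum size of a two-distance set in
dimension 23, arXiv:2612.35306.
\bibitem{Lis} P. Lison\v{e}k, New maximal two-distance sets,
J. Combin. Theory Ser. A 77 (1997), 318--338.
\bibitem{Mac} I. G. Macdonald, Symmetric functions and Hall polynomials, second
edition, Oxford University Press, 1995.
\bibitem{Nas} E. Naslund, The chromatic number of $\R^n$ with multiple forbidden
distances, Mathematika 69 (2023), 692--718.
\bibitem{Noz} H. Nozaki, A generalization of Larman--Rogers--Seidel's theorem,
Discrete Math. 311 (2011), 792--799.
\end{thebibliography}
\end{document}
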